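\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mycase}[1]{\smallskip\noindent{\bf CASE #1\ }}

\begin{document}
\title{From Shannon's Bound to Vizing's Bound:\\ All the Bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a multigraph of maximum degree at most $\Delta$ in which no three vertices span more than $t$ edges. Farnik, Kowalik and Soca{\l}a proved that $\Delta$ colors suffice for $\frac{\Delta}{t}|E|$ edges of $G$ when $t\ge(\frac12\sqrt{22}-1)\Delta\approx1.34\Delta$. We determine the optimal fraction for every $\Delta\ge2$ and every $t\ge4$. It is $\Delta/\rho$, where
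\[
\rho=\max_{r\ge1}\ \min\bigl\{t+(r-1)\floor{2t/3},\ \Delta+\floor{\Delta/2}/r\bigr\}.
\]
We also characterize the extremal multigraphs. More generally, we show that dense odd sets are the only obstacles to coloring any given fraction of the edges, up to a threshold strictly above Vizing's bound $\frac{\Delta}{\Delta+1}$ for simple graphs. The proofs use the Goldberg--Seymour theorem and an exact reduction which collapses dense sets.

For the Maximum $k$-Edge-Colorable Subgraph problem in arbitrary multigraphs we give a $\frac{k}{k+2}$-approximation. This improves the known ratios for all $k\ge6$, which were $1-\Theta(1/\sqrt k)$ for large $k$. We also show that the ratio $1-c/k$ is NP-hard to achieve, for an absolute constant $c>0$.
\end{abstract}

\section{Introduction}

Graphs in this paper may have parallel edges, but no loops. For a graph $G=(V,E)$, let $c_k(G)$ be the largest number of edges in a $k$-edge-colorable subgraph, and let $\gamma_k(G)=c_k(G)/|E|$, with $\gamma_k(G)=1$ if $E=\emptyset$. Suppose that $G$ has maximum degree at most $\Delta$. Keeping the $\Delta$ largest classes of an edge-coloring gives $\gamma_\Delta(G)\ge\Delta/\floor{3\Delta/2}$ by Shannon's theorem~\cite{shannon}. If $G$ is simple, it gives $\gamma_\Delta(G)\ge\Delta/(\Delta+1)$ by Vizing's theorem~\cite{vizing}. We call these \emph{Shannon's bound} and \emph{Vizing's bound}.

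Better bounds for $\Delta=3$ are due to Albertson and Haas~\cite{AH96}, Rizzi~\cite{R09}, and Kami\'nski and Kowalik~\cite{KK}. The last paper also improves Vizing's bound for connected simple graphs with $4\le\Delta\le7$, other than $K_5$ and $K_7$. For general graphs, Farnik, Kowalik and Soca{\l}a~\cite{FKS} proved that $\gamma_\Delta(G)\ge\Delta/t$ if no three vertices span more than $t\le\floor{3\Delta/2}$ edges, in two cases: when $\Delta\ge4$ and $t=\floor{3\Delta/2}-1$, and when $t\ge(\frac12\sqrt{22}-1)\Delta$. They asked whether three-vertex graphs are the only tight examples, and what the next bottleneck is.

The strongest general bound known to us comes from the chromatic index. Call $S\subseteq V$ \emph{odd} if $|S|$ is odd, and then put $r(S)=(|S|-1)/2$. Let $E(S)$ be the set of edges with both ends in $S$. The \emph{density} of $G$ is
\[
\Gamma(G)=\max\bigl\{|E(S)|/r(S)\ :\ S\text{ odd},\ |S|\ge3\bigr\},
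\]
with $\Gamma(G)=0$ if $|V|\le2$. The Goldberg--Seymour conjecture, proved by Chen, Jing and Zang~\cite{CJZ}, states that $\max\{\Delta+1,\ceil{\Gamma(G)}\}$ colors suffice for all edges of $G$. Hence
\begin{equation}\label{eq:old}
\gamma_\Delta(G)\ge\frac{\Delta}{\max\{\Delta+1,\ceil{\Gamma(G)}\}}.
\end{equation}
This implies both bounds of~\cite{FKS}, but it is not optimal. Because of the ceiling, it may allow almost twice as many uncolored edges as necessary.

\subsection{Combinatorial Results}

Our first result gives the optimal bound in the setting of~\cite{FKS}. For integers $\Delta\ge2$ and $t\ge3$ let
\[
\rho(\Delta,t)=\max_{r\in\{1,2,\ldots\}}\ \min\left\{t+(r-1)\floor{2t/3},\ \Delta+\frac{\floor{\Delta/2}}{r}\right\}.
\]

\begin{theorem}\label{thm:main}
Let $\Delta\ge2$ and $t\ge4$, or let $\Delta\ge2$ be even and $t=3$. Put $\rho=\rho(\Delta,t)$. Let $G=(V,E)$ be a graph of maximum degree at most $\Delta$ in which no three vertices span more than $t$ edges. Then $G$ has a $\Delta$-edge-colorable subgraph with at least $\frac{\Delta}{\rho}|E|$ edges, and a polynomial-time algorithm finds and colors such a subgraph.

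Equality $c_\Delta(G)=\frac{\Delta}{\rho}|E|$ holds if and only if the vertex set $S$ of every component is odd and spans exactly $\rho\,r(S)$ edges. For all these $\Delta$ and $t$, it holds for some such graph with $E\neq\emptyset$.
\end{theorem}

Let us read off the first cases. If $\Delta+\frac12\floor{\Delta/2}\le t\le\floor{3\Delta/2}$ then $\rho=t$, and for smaller $t$ we have $\rho>t$. So the bound $\Delta/t$ fails as soon as $t<\Delta+\frac12\floor{\Delta/2}$. The next bottlenecks have five vertices. When $t\le\Delta+\frac12\floor{\Delta/2}\le t+\floor{2t/3}$, that is, roughly for $\frac34\Delta\le t\le\frac54\Delta$, the optimal fraction is $\frac45$ for even $\Delta$ and $\frac{4\Delta}{5\Delta-1}$ for odd $\Delta$.

For $t=\floor{3\Delta/2}-1$, an extremal component with $2r+1\ge3$ vertices needs $\floor{\Delta/2}/r\ge\floor{\Delta/2}-1$. It therefore has three vertices when $\Delta\ge6$, and three or five when $\Delta\in\{4,5\}$. This answers the questions of~\cite{FKS}.

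We also get the optimal bound in terms of edge multiplicity. The corresponding corollary in~\cite{FKS} requires multiplicity at least about $0.45\Delta$. The analogous question for the chromatic index was studied by Scheide and Stiebitz~\cite{SS}.

\begin{corollary}\label{cor:mu}
For $\Delta,\mu\ge2$, the minimum of $\gamma_\Delta(G)$ over graphs with maximum degree at most $\Delta$ and edge multiplicity at most $\mu$ is $\Delta/\rho(\Delta,3\mu)$.
\end{corollary}

Theorem~\ref{thm:main} comes from a bound with no forbidden subgraphs, which improves both terms of~\eqref{eq:old}. Put
\[
\theta_k=\frac{k}{k+1}+\frac{1}{k^3(k+1)},
\]
and read $\Delta/0$ as $\infty$.

\begin{theorem}\label{thm:density}
Let $\Delta\ge2$. Every graph $G=(V,E)$ of maximum degree at most $\Delta$ has a $\Delta$-edge-colorable subgraph with at least
\[
\min\{\Delta/\Gamma(G),\ \theta_\Delta\}\,|E|
\]
edges, and a polynomial-time algorithm finds and colors such a subgraph.
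\end{theorem}

At most $\Delta\,r(S)$ edges inside an odd set $S$ can be colored. So for every $\alpha\le\theta_\Delta$, a fraction $\alpha$ of the edges of $G$ can be colored unless some odd set has $\Delta\,r(S)<\alpha|E(S)|$. This identifies all bottlenecks from Shannon's bound up to and including Vizing's bound. In particular, Vizing's bound can be improved whenever $\Gamma(G)<\Delta+1$. Kami\'nski and Kowalik~\cite{KK} asked for such an improvement for simple graphs.

We do not claim that $\theta_\Delta$ is optimal, and we do not determine the optimal fraction in Theorem~\ref{thm:main} for $t\le2$, or for $t=3$ with $\Delta$ odd. Some second term is needed in Theorem~\ref{thm:density}. For $\Delta\ge3$, the Petersen graph with $\Delta-3$ extra copies of a perfect matching has density $\Delta$ and is not $\Delta$-edge-colorable~\cite{meredith,seymour}. It thus has no $\Delta-1$ disjoint perfect matchings, so two of its $5\Delta$ edges stay uncolored. We leave open whether $\theta_\Delta$ can be replaced by $1-\frac{2}{5\Delta}$.

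The next theorem says that the dense parts of a graph can be colored optimally. For a partition $\cP$ of $V$, let $G/\cP$ be obtained by \emph{collapsing} each part, that is, deleting the edges inside it and identifying its vertices.

\begin{theorem}\label{thm:collapse}
Let $k\ge1$ and let $G$ have maximum degree at most $k$. In polynomial time one can find a partition $\cP$ of $V$ into odd sets such that $G/\cP$ has maximum degree at most $k$, $\Gamma(G/\cP)<k+1$, and
\[
c_k(G)=c_k(G/\cP)+k\sum_{S\in\cP}r(S).
\]
\end{theorem}

With more than $\Delta$ colors, the whole problem has an exact solution.

\begin{theorem}\label{thm:matroid}
If $k$ exceeds the maximum degree of $G$, then the $k$-edge-colorable subsets of $E$ are the independent sets of a matroid, and
\[
c_k(G)=\min_{\cP}\Bigl(|E(G/\cP)|+k\sum_{S\in\cP}r(S)\Bigr),
\]
where $\cP$ ranges over the partitions of $V$ into odd sets. A maximum $k$-edge-colorable subgraph can then be found in polynomial time.
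\end{theorem}

All our running times are polynomial even when the number of colors is part of the input. The running time in~\cite{FKS} is $O(|E|^2|V|^{\Delta/2+1})$.

\subsection{Approximation Algorithms}

The {\sc Maximum $k$-Edge-Colorable Subgraph} problem (max $k$-ECS) asks for a $k$-edge-colorable subgraph with $c_k(G)$ edges in a graph $G$ of arbitrary maximum degree. It is APX-hard for every $k\ge2$; see Feige, Ofek and Wieder~\cite{FOW02}. Their rounding algorithm, combined with the edge-coloring algorithm of Chen, Yu and Zang~\cite{CYZ}, has ratio $k/\ceil{k+\sqrt{k+1}+2}$. For small $k$, better ratios were obtained in~\cite{FOW02,KK,FKS}. We improve the ratio for every $k\ge6$; see Table~\ref{tab}.

\begin{theorem}\label{thm:approx}
For every $k\ge1$, max $k$-ECS has a polynomial-time $\frac{k}{k+2}$-approximation algorithm, also with nonnegative edge weights.
\end{theorem}

\begin{table}[ht]
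\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c||c|}
\hline
$k$ & earlier ratio & reference & Theorem~\ref{thm:approx}\\
\hline\hline
$2,3,4,5$ & $\frac{10}{13},\ \frac79,\ \frac57,\ \frac{11}{15}$ & \cite{FOW02,KK,FKS} & no improvement\\
$6$ & $\frac7{10}$ & \cite{FKS} & $\frac34$\\
$7$ & $\frac57$ & \cite{FKS} & $\frac79$\\
$8,10,12$ & $\frac{2k+2}{3k+2}$ & \cite{FKS} & $\frac{k}{k+2}$\\
$9,11,13$ & $\frac{2k+1}{3k}$ & \cite{FKS} & $\frac{k}{k+2}$\\
$\ge14$ & $k/\ceil{k+\sqrt{k+1}+2}$ & \cite{FOW02,CYZ} & $\frac{k}{k+2}$\\
\hline
\end{tabular}
\caption{\label{tab}Ratios for max $k$-ECS with unrestricted edge multiplicities.}
\end{table}

The loss of order $1/k$ cannot be avoided.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that, for every fixed $k\ge2$, it is NP-hard to approximate max $k$-ECS within ratio $1-c/k$.
\end{theorem}

\subsection{Preliminaries}

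We write $\delta(S)$ for the set of edges with exactly one end in $S$, and $\delta(v)$ for $\delta(\{v\})$. For $x\in\mathbb R^E$ and $F\subseteq E$ we put $x(F)=\sum_{e\in F}x_e$. In statements about running time we assume that there are $O(|E|)$ colors, since $|E|$ colors suffice for all edges.

A \emph{partial $k$-coloring} is a proper coloring of some of the edges with colors $1,\ldots,k$. A color is \emph{free} at a vertex if no edge at that vertex has it. An \emph{$(a,b)$-path} is a path component of the subgraph formed by the edges of colors $a$ and $b$. \emph{Swapping} it means exchanging $a$ and $b$ on it. This keeps the coloring proper and changes the free colors only at the two ends.

We use the following two theorems.

\begin{theorem}[Chen, Jing and Zang~\cite{CJZ}; Jing~\cite{jing}]\label{thm:GS}
Let $K$ be an integer larger than the maximum degree of $G$. If $\Gamma(G)\le K$, then $G$ is $K$-edge-colorable, and a coloring can be found in polynomial time.
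\end{theorem}

Our existence statements need only~\cite{CJZ}. The algorithm from the preprint~\cite{jing} is used only for the running times.

\begin{theorem}[Padberg and Rao~\cite{PR}]\label{thm:PR}
Given $K$ and a rational vector $x\ge0$ with $x(\delta(v))\le K$ for all $v$, one can in polynomial time find an odd set $S$ with $x(E(S))>K\,r(S)$, or conclude that there is none.
\end{theorem}

The next lemma is the recoloring argument of~\cite[Lemma 7]{KK}, in the form that we need.

\begin{lemma}\label{lem:swap}
Consider a $K$-edge-coloring of a graph, and a set $X$ of vertices of degree less than $K$ which induces a connected subgraph. If two vertices of $X$ have a common free color, then after at most $|X|$ swaps two adjacent vertices of $X$ have a common free color.
\end{lemma}

\begin{proof}
Let $v_0v_1\ldots v_\ell$ be a path inside $X$ with a color $a$ free at both ends. We use induction on $\ell$. If $a$ is free at $v_1$, we are done. Otherwise $\ell\ge2$. Take a color $b$ free at $v_1$ and swap the $(a,b)$-path starting at $v_1$. At most one of $v_0,v_\ell$ is its other end. So $a$ is now free at $v_1$ and at one of $v_0,v_\ell$, and we have a shorter path.
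\end{proof}

\subsection{Approach and Organization of the Paper}

We take a maximal subgraph of density at most $\Delta+1$. In Section~\ref{sec:struct} we show that its maximal tight sets partition the vertices, and that collapsing them leaves a graph of density below $\Delta+1$. In such a graph we can double many edges and still color everything with $\Delta+1$ colors. A doubled edge survives the removal of any one color, and this beats Vizing's bound. In Section~\ref{sec:collapse} we show that collapsing loses nothing. Section~\ref{sec:proof} proves the combinatorial results, and Section~\ref{sec:approx} proves Theorems~\ref{thm:approx} and~\ref{thm:hard}.

Uncrossing and contracting odd sets are classical tools; see Seymour~\cite{seymour}, and Chen, Folz and Shan~\cite{CFS} for a recent use together with Theorem~\ref{thm:GS}. Sets of three vertices were collapsed in~\cite{FKS}. Our approximation algorithm adapts the iterative relaxation method of Singh and Lau~\cite{SL} for bounded-degree spanning trees, with the counting argument of Bansal, Khandekar and Nagarajan~\cite{BKN}.

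\section{The structure of graphs of bounded density}\label{sec:struct}

\subsection{Tight sets}

\begin{definition}
Let $K$ be a positive integer. A nonnegative vector $x\in\mathbb R^E$ is \emph{$K$-sparse} if $x(\delta(v))<K$ for every vertex $v$ and $x(E(S))\le K\,r(S)$ for every odd set $S$. An odd set is \emph{tight} if $x(E(S))=K\,r(S)$. We apply these terms to a set of edges through its indicator vector.
\end{definition}

Every one-vertex set is tight.

\begin{lemma}\label{lem:uncross}
Let $x$ be $K$-sparse and let $S,T$ be tight sets with $S\cap T\ne\emptyset$. Then $S\cap T$ and $S\cup T$ are odd and tight, and $x$ vanishes on the edges between $S\setminus T$ and $T\setminus S$.
\end{lemma}

\begin{proof}
Let $I=S\cap T$. If $|I|$ is even, then $S\setminus T$ and $T\setminus S$ are odd, and
\begin{align*}
x(E(S))+x(E(T))&\le x(E(S\setminus T))+x(E(T\setminus S))+\sum_{v\in I}x(\delta(v))\\
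&<K\bigl(r(S)-\tfrac12|I|\bigr)+K\bigl(r(T)-\tfrac12|I|\bigr)+K|I|.
\end{align*}
This contradicts the tightness of $S$ and $T$. So $I$ and $S\cup T$ are odd. Let $D$ be the set of edges between $S\setminus T$ and $T\setminus S$. Then
\[
K\,r(S)+K\,r(T)+x(D)=x(E(I))+x(E(S\cup T))\le K\,r(I)+K\,r(S\cup T).
\]
Since $r(I)+r(S\cup T)=r(S)+r(T)$, we get $x(D)=0$, and both sets are tight.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $G$ have maximum degree less than $K$, and let $H\subseteq E$ be an inclusion-maximal $K$-sparse set. The maximal tight sets of $H$ form a partition $\cP$ of $V$, and
\begin{enumerate}[$(i)$]
\item every edge of $G$ between different parts belongs to $H$;
\item $|\delta(S)|\le K-1$ for every $S\in\cP$;
\item $\Gamma(G/\cP)<K$.
\end{enumerate}
Such a set $H$ and its partition can be found in polynomial time.
\end{lemma}

\begin{proof}
The maximal tight sets cover $V$, and they are disjoint by Lemma~\ref{lem:uncross}. If $e\notin H$, then $H+e$ violates the inequality of some odd set. That set is tight for $H$ and contains both ends of $e$, which proves $(i)$. For $(ii)$, counting degrees gives
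\[
|\delta(S)|\le(K-1)|S|-2K\,r(S)=K-|S|.
\]
For $(iii)$, suppose that $2p+1\ge3$ parts $S_1,\ldots,S_{2p+1}$ have at least $Kp$ edges between them. Their union $T$ is odd, with $r(T)=p+\sum_ir(S_i)$. By $(i)$ it spans at least $K\,r(T)$ edges of $H$. So $T$ is tight, contrary to the maximality of the parts.

We build $H$ greedily, testing each edge by Theorem~\ref{thm:PR}. Two vertices $u,v$ lie in the same part exactly when adding a new edge $uv$ to $H$ violates the inequality of some odd set. The degrees remain at most $K$, so Theorem~\ref{thm:PR} decides this too.
\end{proof}

\subsection{Doubling edges}

\begin{lemma}\label{lem:gap}
Let $k\ge2$, and let $G$ have maximum degree at most $k$ and $\Gamma(G)<k+1$. Then a partial $k$-coloring of at least $\theta_k|E|$ edges can be found in polynomial time.
\end{lemma}

\begin{proof}
Put $K=k+1$ and discard the isolated vertices. For a matching $M$ of $G$, let $G+M$ be obtained by adding a parallel copy of each edge of $M$, and let $U$ be the set of vertices covered by $M$. We maintain $M$ and a $K$-edge-coloring of $G+M$. Initially $M=\emptyset$ and the coloring comes from Theorem~\ref{thm:GS}.

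Suppose that two vertices in one component of $G-U$ have a common free color. The vertices of this component have degree at most $k$ in $G+M$. By Lemma~\ref{lem:swap} we can recolor $G+M$ so that some color is free at both ends of an edge $e$ of the component. We add $e$ to $M$ and give that color to its copy. We repeat this as long as possible.

At the end, let $X$ be the vertex set of a component of $G-U$. Each color is free at no more than one vertex of $X$, so
\begin{equation}\label{eq:free}
|X|\le\sum_{v\in X}(K-\deg_Gv)\le K.
\end{equation}
We claim that some edge joins $X$ to $U$. Otherwise $\delta(X)=\emptyset$ and $|X|\ge2$. A color free at one vertex of $X$ then forms a perfect matching of the other vertices of $X$, so $|X|$ is odd. By~\eqref{eq:free}, $2|E(X)|\ge K(|X|-1)$, which contradicts $\Gamma(G)<K$.

Each vertex of $U$ has at most $k-1$ edges to $V\setminus U$. Hence $G-U$ has at most $2|M|(k-1)$ components, and
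\[
|V|\le2|M|\bigl(1+(k-1)(k+1)\bigr)=2k^2|M|.
\]
Therefore $|E|\le k|V|/2\le k^3|M|$.

For each color $i$, let $E_i$ be the set of edges of $G$ that have at least one copy in $G+M$ of a color other than $i$. Each $E_i$ is $k$-edge-colorable. An edge of $M$ lies in all $k+1$ of these sets, and any other edge lies in $k$ of them. So the largest has at least $(k|E|+|M|)/(k+1)\ge\theta_k|E|$ edges.
\end{proof}

\section{Collapsing dense sets}\label{sec:collapse}

We first show that every coloring of the collapsed graph extends with the largest possible number of edges inside each part.

\begin{lemma}\label{lem:lift}
Let $G$ have maximum degree at most $k$, and let $H$ and $\cP$ be given by Lemma~\ref{lem:partition} with $K=k+1$. Every partial $k$-coloring $\pi$ of $G/\cP$ extends, in polynomial time, to a partial $k$-coloring of $G$ with exactly $k\,r(S)$ colored edges inside each $S\in\cP$.
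\end{lemma}

\begin{proof}
By Theorem~\ref{thm:GS}, $H$ has a $K$-edge-coloring $\varphi$. Fix $S\in\cP$. Since $S$ is tight, each color has exactly $r(S)$ edges inside $S$, and these cover all but one vertex of $S$. So the edges of $\delta(S)\subseteq H$ have distinct colors under $\varphi$. Those that $\pi$ colors also have distinct colors under $\pi$, since they share an end in $G/\cP$. Hence there is an injection $\sigma_S:\{1,\ldots,k\}\to\{1,\ldots,K\}$ with $\sigma_S(\pi(e))=\varphi(e)$ for every $e\in\delta(S)$ colored by $\pi$.

For $i=1,\ldots,k$, give color $i$ to the edges $e\in H\cap E(S)$ with $\varphi(e)=\sigma_S(i)$. This colors $k\,r(S)$ edges. At a vertex of $S$, the map $\sigma_S$ sends the color of each colored edge to its color under $\varphi$, so there is no conflict. We do this for every part.
\end{proof}

Conversely, a coloring of $G$ may repeat a color on $\delta(S)$, and then it is not a coloring of the collapsed graph. The next lemma shows that nothing is gained in this way. Here $G/S$ is obtained by collapsing only $S$.

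\begin{lemma}\label{lem:upper}
If $S$ is odd and $|\delta(S)|\le k$, then $c_k(G)\le c_k(G/S)+k\,r(S)$.
\end{lemma}

\begin{proof}
Take a partial $k$-coloring of $c_k(G)$ edges. Let $a_i$ be the number of edges of color $i$ in $\delta(S)$, and put $L=\sum_i\floor{a_i/2}$. Color $i$ has at most $\floor{(|S|-a_i)/2}=r(S)-\floor{a_i/2}$ edges inside $S$. So at least $c_k(G)-k\,r(S)+L$ colored edges lie outside $E(S)$.

Keep only these edges. For each of them that is in $\delta(S)$, replace its end in $S$ by a new vertex of degree one, and call the edge \emph{pendant}. We now recolor this graph, with $a_i$ denoting the current number of pendant edges of color $i$.

Suppose that some $a_i\ge3$. There are at most $k$ pendant edges, so $a_j=0$ for some color $j$. Swap the $(i,j)$-path starting at a new vertex whose edge has color $i$. This moves $d\in\{1,2\}$ pendant edges from color $i$ to color $j$. The number of colors on pendant edges increases. The sum $\sum_h\floor{a_h/2}$ does not increase, since $\floor{(a_i-d)/2}+\floor{d/2}\le\floor{a_i/2}$.

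Eventually every $a_i$ is at most $2$, and at most $L$ of them equal $2$. Uncolor one pendant edge of each such color and identify the new vertices. We obtain a partial $k$-coloring of at least $c_k(G)-k\,r(S)$ edges of $G/S$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We begin with the two exact formulas.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Take $\cP$ from Lemma~\ref{lem:partition} with $K=k+1$. Parts $(ii)$ and $(iii)$ of that lemma bound the degrees and the density of $G/\cP$. Lemma~\ref{lem:lift} gives the lower bound on $c_k(G)$. Applying Lemma~\ref{lem:upper} to the parts one at a time gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
A matching has at most $r(S)$ edges inside an odd set $S$. So each partition into odd sets gives the stated upper bound on $c_k(G)$. Together with Theorem~\ref{thm:GS}, the same fact shows that a set of edges is $k$-edge-colorable if and only if it is $k$-sparse.

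Let $H$ be any maximal such set, and let $\cP$ be its partition from Lemma~\ref{lem:partition} with $K=k$. Then $|H|=|E(G/\cP)|+k\sum_{S\in\cP}r(S)$. So $H$ is maximum, the formula holds, and Lemma~\ref{lem:partition} provides the algorithm. Applied to $(V,F)$ for any $F\subseteq E$, this argument shows that all maximal $k$-edge-colorable subsets of $F$ have the same size. This is the matroid property.
\end{proof}

The colorings in Theorems~\ref{thm:main} and~\ref{thm:density} are found as follows.

\begin{algorithm}\label{alg}
The input is a graph $G$ of maximum degree at most $\Delta$.
\begin{enumerate}
\item Find $H$ and $\cP$ by Lemma~\ref{lem:partition} with $K=\Delta+1$.
\item Find a partial $\Delta$-coloring of $G/\cP$ by Lemma~\ref{lem:gap}.
\item Extend it to $G$ by Lemma~\ref{lem:lift}.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Algorithm~\ref{alg} runs in polynomial time and colors at least
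\begin{equation}\label{eq:count}
\theta_\Delta|E(G/\cP)|+\Delta\sum_{S\in\cP}r(S)
\end{equation}
edges. The claim follows, since $|E|=|E(G/\cP)|+\sum_{S\in\cP}|E(S)|$ and $|E(S)|\le\Gamma(G)\,r(S)$ for each part.
\end{proof}

For Theorem~\ref{thm:main} we must find the largest density that its hypotheses allow. Without the degree bound, this is an instance of the weighted Tur\'an problem of Bondy and Tuza~\cite{BT}. We give a complete proof with the degree bound included.

\begin{lemma}\label{lem:turan}
Let $\Delta\ge2$, $t\ge3$ and $r\ge1$, and put $f(r)=rt+r(r-1)\floor{2t/3}$. Consider graphs on $2r+1$ vertices with maximum degree at most $\Delta$ in which no three vertices span more than $t$ edges. The largest number of edges in such a graph is
\[
\min\{f(r),\ r\Delta+\floor{\Delta/2}\}.
\]
If $3$ divides $t$, it is attained with edge multiplicity at most $t/3$.
\end{lemma}

\begin{proof}
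Write $n=2r+1$ and $t=3a+b$, where $a\ge1$ and $b\in\{0,1,2\}$. Let $aK_n$ be the complete graph with every edge of multiplicity $a$. It is $2ar$-regular and has $arn$ edges. For $b=0,1,2$, the difference $f(r)-arn$ equals $0$, $r$, $r(r+1)$, respectively.

We start with the upper bound. The degrees allow at most $\floor{n\Delta/2}=r\Delta+\floor{\Delta/2}$ edges. We prove the bound $f(r)$ by induction, the case $r=1$ being the hypothesis. Let $r\ge2$. If all multiplicities are at most $a$, there are at most $arn\le f(r)$ edges. Otherwise, some pair $u,v$ has multiplicity $\mu\ge a+1$. Every other vertex sends at most $t-\mu\le t-a-1\le\floor{2t/3}$ edges to $\{u,v\}$. So the number of edges meeting $\{u,v\}$ is at most
\[
\mu+(2r-1)(t-\mu)=t+2(r-1)(t-\mu)\le t+2(r-1)\floor{2t/3}=f(r)-f(r-1).
\]
Delete $u$ and $v$ and apply induction.

For the lower bound, it suffices to construct an admissible graph with either $f(r)$ or $r\Delta+\floor{\Delta/2}$ edges. Put $D=\Delta-2ar$.

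\mycase{1.} $D\le0$. The graph $K_n$ decomposes into $r$ Hamilton cycles, so $aK_n$ decomposes into $ar$ of them. Take $\floor{\Delta/2}$ of these cycles. If $\Delta$ is odd, another cycle remains, and we add a matching of $r$ edges from it. This subgraph of $aK_n$ has maximum degree $\Delta$ and $r\Delta+\floor{\Delta/2}$ edges.

\mycase{2.} $D\ge1$ and $b\le1$. Take $aK_n$, and add a matching of $r$ edges if $b=1$. This gives $f(r)$ edges.

\mycase{3.} $D\ge r+1$ and $b=2$. Add the edges of $K_{r,r+1}$ to $aK_n$. Three vertices span at most two added edges, and there are $f(r)$ edges in total.

\mycase{4.} $1\le D\le r$ and $b=2$. Split the vertices into sets $A,B$ of size $r$ and one more vertex $z$. To $aK_n$ add a simple $D$-regular bipartite graph between $A$ and $B$, and an edge from $z$ to each vertex of a set $A'\subseteq A$ of size $D$. The added edges form a simple bipartite graph, so three vertices span at most $3a+2$ edges. The vertices of $A'$ have degree $\Delta+1$, and the others have degree $\Delta$. Delete $\ceil{D/2}$ edges of $aK_n$ that cover $A'$. The number of remaining edges is
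\[
arn+D(r+1)-\ceil{D/2}=r\Delta+\floor{\Delta/2}.
\]

When $b=0$, only Cases 1 and 2 occur, and both give subgraphs of $aK_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applying Lemma~\ref{lem:turan} to each odd set gives $\Gamma(G)\le\rho$. For $r=\floor{\Delta/2}$, the second term in the definition of $\rho$ is $\Delta+1$. The first is at least $t+2r-2$, which is at least $\Delta+1$ under our assumptions. Hence $\rho\ge\Delta+1$ and $\theta_\Delta>\Delta/\rho$. The bound and the algorithm now follow from Theorem~\ref{thm:density}.

Suppose that $c_\Delta(G)=\frac{\Delta}{\rho}|E|$. By~\eqref{eq:count}, $G/\cP$ has no edges and every part $S$ spans exactly $\rho\,r(S)$ edges. Each part is connected. Otherwise it splits into an odd set $S'$ and a nonempty even set $S''$ with no edges between them, and then
\[
|E(S)|\le\rho\,r(S')+\Delta|S''|/2<\rho\,r(S).
\]
So the components have the stated form. Conversely, if they have this form, then summing over them gives $c_\Delta(G)\le\Delta\sum_Sr(S)=\frac{\Delta}{\rho}|E|$.

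Finally, choose $r$ attaining the maximum in the definition of $\rho$. Lemma~\ref{lem:turan} provides an admissible graph with $2r+1$ vertices and $\rho r$ edges. At most $\Delta r$ of them can be colored, so equality holds for this graph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
Apply Theorem~\ref{thm:main} with $t=3\mu$. By Lemma~\ref{lem:turan}, the extremal graph can be chosen with multiplicity at most $\mu$.
\end{proof}

\section{Approximation Algorithms}\label{sec:approx}

\subsection{Rounding}

Let $G=(V,E)$ be any graph with nonnegative edge weights $w$. For $F\subseteq E$ and $W\subseteq V$, let $Q(F,W)$ be the polytope of vectors $x\in[0,1]^E$ that vanish outside $F$ and satisfy
\[
x(\delta(v))\le k\quad(v\in W),\qquad x(E(S))\le(k+2)\,r(S)\quad(S\text{ odd}).
\]
Call $(F,W)$ \emph{valid} if every vertex outside $W$ meets at most $k+1$ edges of $F$. For a valid pair, every point of $Q(F,W)$ is $(k+2)$-sparse. Theorem~\ref{thm:PR} then gives a separation algorithm, so the ellipsoid method~\cite{GLS} finds a vertex of maximum weight in polynomial time.

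\begin{lemma}\label{lem:vertex}
Let $(F,W)$ be valid and let $x$ be a vertex of $Q(F,W)$. Suppose that $x_e>0$ for all $e\in F$, and that every $v\in W$ meets at least $k+2$ edges of $F$. Then $W=\emptyset$ and $x_e=1$ for all $e\in F$.
\end{lemma}

\begin{proof}
Let $F'=\{e\in F:x_e<1\}$. For $A\subseteq E$, let $\chi(A)\in\mathbb R^{F'}$ be the indicator vector of $A\cap F'$. Since $x$ is a vertex, $\mathbb R^{F'}$ is spanned by the vectors $\chi(\delta(v))$ for $v\in W$ and $\chi(E(S))$ for tight $S$.

We first apply the usual uncrossing argument. Two sets \emph{cross} if they intersect and neither contains the other. Let $\cL_0$ be a maximal family of tight sets, no two of which cross. We claim that its vectors span those of all tight sets. If not, take a counterexample $T$ that crosses as few members of $\cL_0$ as possible. By maximality it crosses some $S\in\cL_0$. By Lemma~\ref{lem:uncross}, $S\cap T$ and $S\cup T$ are tight, and
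\[
\chi(E(S))+\chi(E(T))=\chi(E(S\cap T))+\chi(E(S\cup T)).
\]
A member of $\cL_0$ that crosses $S\cap T$ or $S\cup T$ also crosses $T$, and $S$ crosses neither. So both vectors on the right are in the span, a contradiction.

Choose $\cL\subseteq\cL_0$ whose vectors form a basis of this span. Then
\begin{equation}\label{eq:dim}
|F'|\le|W|+|\cL|,
\end{equation}
with equality only if the vectors of $W$ and $\cL$ together are linearly independent.

For $S\in\cL$, let $D_S$ consist of the edges of $F'$ for which $S$ is the smallest member of $\cL$ containing both ends. The vector $\chi(D_S)$ is $\chi(E(S))$ minus the vectors of the maximal members of $\cL$ properly contained in $S$. So $D_S\ne\emptyset$ by independence. All these sets are tight and $x$ is integral outside $F'$, so $x(D_S)$ is a positive integer. The sets $D_S$ are disjoint. Also, every $v\in W$ satisfies $\sum_{e\in\delta(v)\cap F'}(1-x_e)\ge(k+2)-k=2$. Consequently,
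\begin{equation}\label{eq:tokens}
\sum_{e\in F'}x_e\ge|\cL|\qquad\text{and}\qquad\sum_{e\in F'}(1-x_e)\ge|W|.
\end{equation}

The left sides add up to $|F'|$, so equality holds throughout~\eqref{eq:dim} and~\eqref{eq:tokens}. Thus every edge of $F'$ lies inside a member of $\cL$ and has both ends in $W$. It follows that
\[
\sum_{v\in W}\chi(\delta(v))=2\chi(F')=2\sum_{S\text{ maximal in }\cL}\chi(E(S)).
\]
Linear independence forces $W=\emptyset$, and then $F'=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let ${\rm OPT}$ be the largest weight of a $k$-edge-colorable subgraph. Start with $(F,W)=(E,V)$ and compute a vertex $x$ of $Q(F,W)$ of maximum weight. This weight is at least ${\rm OPT}$. If $x_e=0$ for some $e\in F$, remove $e$ from $F$. Otherwise, if some $v\in W$ meets at most $k+1$ edges of $F$, remove $v$ from $W$. Recompute $x$ and repeat. The pair remains valid and the previous $x$ remains feasible, so the optimum never decreases.

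After at most $|E|+|V|$ removals, neither step applies. By Lemma~\ref{lem:vertex}, $F$ is then a $(k+2)$-sparse set of weight at least ${\rm OPT}$. Color it with $k+2$ colors by Theorem~\ref{thm:GS}, and return the $k$ heaviest color classes.
\end{proof}

\subsection{Hardness}

Feige~\cite{feige} proved the following for some $\varepsilon_0>0$. Given a 3-CNF formula in which every variable occurs five times, it is NP-hard to distinguish whether it is satisfiable or every assignment violates at least an $\varepsilon_0$ fraction of its clauses.

We apply a standard transformation. Replace the occurrences of each variable by five new variables, and add a cycle of five implications between them. This multiplies the number of clauses by four and preserves satisfiability. An assignment violating $d$ clauses of the new formula yields one violating at most $5d$ of the old. So the same hardness holds, with $\varepsilon=\varepsilon_0/20$, for formulas with clauses of size at most three in which every literal occurs at most twice.

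\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take such a formula with $m$ clauses and $n\le3m$ variables. For each variable, take a cycle $v_0v_1\ldots v_6v_0$ and add $k-2$ copies of the matching $\{v_1v_2,v_3v_4,v_5v_6\}$. This gadget has $3k+1$ edges. Its \emph{terminals} are $v_1,v_2$ for the positive literal and $v_5,v_6$ for the negative literal. Each terminal has degree $k$ in the gadget.

For each clause $C$, take vertices $u_C,u'_C$ joined by $k-1$ parallel edges. For each literal in $C$, join $u_C$ to a terminal of that literal by a \emph{link}, using each terminal at most once. Call the resulting graph $G$, and put $N=3kn+km\le10km$.

Suppose that the formula is satisfiable. In each variable gadget, discard the cycle edge between the terminals of the true literal. What remains is a path and $k-2$ matchings, so it is $k$-edge-colorable, and both these terminals have a free color. For each clause $C$, color one link to a true literal with the free color of its terminal. Use the other $k-1$ colors between $u_C$ and $u'_C$. Hence $c_k(G)\ge N$.

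Conversely, consider a partial $k$-coloring of $N-d$ edges. A variable gadget has at most $3k$ colored edges; call it \emph{broken} if it has fewer. At most $k$ colored edges meet $u_C$, and at most $k-1$ if no link at $u_C$ is colored. So the number of broken gadgets plus the number of clauses with no colored link is at most $d$.

An unbroken gadget has exactly one uncolored edge, and only the ends of this edge can have colored links. No gadget edge joins terminals of opposite literals. So we can set the variables so that all colored links at unbroken gadgets belong to true literals. A broken gadget has at most four links, so this assignment violates at most $4d$ clauses.

Thus, if every assignment violates at least $\varepsilon m$ clauses, then
\[
c_k(G)\le N-\frac{\varepsilon m}{4}\le\Bigl(1-\frac{\varepsilon}{40k}\Bigr)N.
\]
The theorem follows with $c=\varepsilon/50$.
\end{proof}

\end{document}
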